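\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semc}[2]{\llbracket #1\,|\,#2\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\Elem}{\mathrm{Elem}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\type}{\ \mathrm{type}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\C}{\mathcal{C}}

\title[An Elementary Proof of Kripke Completeness]{An Elementary Proof of Kripke
Completeness for Martin-L\"of's Extensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kripke models, dependent types, completeness, term models}

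\begin{document}

\begin{abstract}
Awodey and Rabe proved that Martin-L\"of's extensional type theory is sound and
complete for Kripke models in which types are sets indexed over a poset and
function types contain all natural families of functions. Their completeness proof
depends on the Butz--Moerdijk covering theorem for toposes, and they asked for an
elementary one.

We give such a proof. The worlds are the contexts, ordered by inclusion, and the
elements come from terms. This model has full function spaces for a simple reason:
a later world can declare a fresh variable together with a proof that it equals a
given term, so a natural family of functions is determined by its value at a
variable. The rest is induction on types and derivations. We obtain, for every
signature, a model over a countable poset whose indexed elements are, in every
context, exactly the terms modulo provable equality.
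\end{abstract}

\maketitle

\section{Introduction and Related Work}

Martin-L\"of's extensional type theory (\cite{ML84}, MLTT) can be interpreted in
any locally cartesian closed (LCC) category (\cite{See84}), although in general
the interpretation respects substitution only up to isomorphism. Awodey and Rabe
(\cite{AR11}) showed that the categories $\Set^P$ of sets indexed over a poset $P$
carry an interpretation that respects it exactly. These Kripke models are
\emph{standard}: a function type denotes the whole exponential. The main theorem
of \cite{AR11} is that MLTT is sound and complete for them. In fact, each
signature has a single term-generated model that reflects both inhabitation of
types and equality of terms.

The completeness proof in \cite{AR11} forms the syntactic LCC category, embeds it
in a presheaf topos, covers that topos by a topological space, and passes to
presheaves on the open sets. The essential step is the covering theorem of Butz
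and Moerdijk (\cite{BM99}), in the form used in \cite{Awo00}. The resulting
functor must then be turned into a model with the particular sets that the
semantics prescribes. Awodey and Rabe pose the problem of finding a proof without
topos theory, and we know of no earlier solution.

We show that the most naive construction works. Take contexts as worlds, and let a
type consist, at each world, of its terms modulo equality. For simple type theory,
this model is usually not standard. If a base type has two constants $c$ and $d$,
then exchanging them and fixing all other terms is natural in the world, but is
not given by a $\lambda$-term. In MLTT, such a family $\varphi$ cannot be natural.
The world $y:S,\ z:\Id(y,u)$ lies above the world $y:S$, and it identifies $y$
with $u$. So it identifies $\varphi(y)$ with $\varphi(u)$. Substituting $u$ for
$y$ and $\refl(u)$ for $z$ shows that $\varphi(u)$ is an instance of the term
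$\varphi(y)$. Hence $\varphi$ is given by $\lambda_{y:S}\,\varphi(y)$. This
argument, Lem.~\ref{lem:definability} below, replaces the covering theorem. We
need no syntactic category, no sheaves, and no passage from isomorphisms to
equalities.

The other ingredients are known. The plan of a canonical model and a truth lemma
is the usual one for the semantics of \cite{Kri65}. The closest construction is
the simply-typed term model of Mitchell and Moggi (\cite{MM91}), whose worlds are
also contexts, but whose function spaces are not required to be full. Contexts
serve as worlds in the definability theorem of Jung and Tiuryn as well
(\cite{JT93}, see also \cite{Fio22}). Evaluating a natural family at a variable is
the idea of the Yoneda lemma, and using identity types to present an arbitrary map
as a projection goes back to \cite{See84}. Our map from terms to semantic values
is a version of the reflection map of normalization by evaluation
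(\cite{BS91,Coq19}). Finally, we follow Streicher (\cite{Str91}) in interpreting
raw expressions before typing is considered. Our contribution is the observation
that equations in contexts make the term model over a \emph{poset} standard.

Sect.~\ref{sec:syntax}--\ref{sec:semantics} recall the calculus and its models,
and Sect.~\ref{sec:substitution} and~\ref{sec:soundness} prove coherence and
soundness, so that no result of \cite{AR11} is assumed. The new proof is
Sect.~\ref{sec:completeness}. Sect.~\ref{sec:embedding}, which is not needed for
it, shows that the same idea gives a short proof of the embedding theorem used in
\cite{AR11}.

\section{Syntax}\label{sec:syntax}

\subsection{Grammar}

We use the calculus of \cite{AR11}. Its expressions, taken up to renaming of bound
variables, are
\[
\begin{array}{llcl}
\text{Signatures} & \Sigma &::=& \cdot\mid\Sigma,c:S\mid\Sigma,a:(\Gamma)\\
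\text{Contexts} & \Gamma,\Delta,\Theta &::=& \cdot\mid\Gamma,x:S\\
\text{Substitutions} & \gamma,\delta &::=& \cdot\mid\gamma,x/s\\
\text{Types} & S,T,U &::=& a\,\gamma\mid 1\mid\Id(s,s')\mid\Sigma_{x:S}T\mid\Pi_{x:S}T\\
\text{Terms} & s,t,u,f &::=& c\mid x\mid *\mid\refl(s)\mid\pair{s}{t}\mid
   \pi_1u\mid\pi_2u\mid\lambda_{x:S}t\mid f\,s.
\end{array}
\]
The declaration $a:(\Gamma)$ introduces a type family with arguments $\Gamma$. We
write $e[\gamma]$ for simultaneous capture-avoiding substitution in an expression
$e$, and $e[x/s]$ for substitution of a single variable. When $T$ is the body of
$\Sigma_{x:S}T$ or $\Pi_{x:S}T$, we shorten $T[x/s]$ to $T[s]$.

\subsection{Type System}

A context may be extended by $x:S$, with $x$ new, if $S$ is a type in it. A
signature may be extended by $c:S$ or $a:(\Gamma)$, with a new name, if $S$ is a
closed type or $\Gamma$ is a context over it. For contexts $\Gamma$ and $\Delta$,
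we write $\gamma:\Gamma\to\Delta$ if $\gamma$ lists a term for each variable of
$\Gamma$, and $\Delta\vdash x[\gamma]:S[\gamma]$ for all $x:S$ in $\Gamma$.

In the following rules the ambient context $\Gamma$ is suppressed. Every rule has
the premise that $\Gamma$ is well-formed, and every equality rule requires both
sides to be well-formed.
\begin{itemize}
\item \emph{Types.} $1$ is a type. So is $a\,\gamma$, if $a:(\Gamma_0)$ is declared
and $\gamma:\Gamma_0\to\Gamma$. So is $\Id(s,s')$, if $s:S$ and $s':S$. So are
$\Sigma_{x:S}T$ and $\Pi_{x:S}T$, if $x:S\vdash T\type$.
\item \emph{Terms.} Constants and variables have their declared types, $*:1$, and
\begin{gather*}
\frac{s:S}{\refl(s):\Id(s,s)}\qquad
\frac{s:S\quad x:S\vdash T\type\quad t:T[s]}{\pair{s}{t}:\Sigma_{x:S}T}\qquad
\frac{u:\Sigma_{x:S}T}{\pi_1u:S}\qquad
\frac{u:\Sigma_{x:S}T}{\pi_2u:T[\pi_1u]}\\[4pt]
\frac{x:S\vdash t:T}{\lambda_{x:S}t:\Pi_{x:S}T}\qquad
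\frac{f:\Pi_{x:S}T\quad s:S}{f\,s:T[s]}\qquad
\frac{s:S\quad s\equiv s'\quad S\equiv S'}{s':S'}\ (\text{conv}).
\end{gather*}
\item \emph{Equality of terms.} The relation $\equiv$ is an equivalence relation
preserved by all term constructors, $\pi_i\pair{s_1}{s_2}\equiv s_i$, and
\begin{gather*}
\frac{t:\Id(s,s')}{s\equiv s'}\qquad
\frac{t:\Id(s,s')\quad t':\Id(s,s')}{t\equiv t'}\qquad
\frac{t:1}{t\equiv *}\qquad
\frac{u:\Sigma_{x:S}T}{\pair{\pi_1u}{\pi_2u}\equiv u}\\[4pt]
\frac{x:S\vdash t:T\quad s:S}{(\lambda_{x:S}t)\,s\equiv t[x/s]}\ (\beta)\qquad
\frac{f:\Pi_{x:S}T\quad f':\Pi_{x:S}T\quad y:S\vdash f\,y\equiv f'\,y}
     {f\equiv f'}\ (\text{ext}).
\end{gather*}
\item \emph{Equality of types.} Two types are equal exactly if they have the same
outer constructor and equal components. For $a\,\gamma$, the components are the
terms in $\gamma$. The bodies of $\Sigma$- and $\Pi$-types are compared in the
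context extended by $x:S$.
\end{itemize}
Axioms are expressed by constants, and equational axioms by constants of identity
type. Note that for $s,s':S$, the type $\Id(s,s')$ is inhabited iff $s\equiv s'$.

We take for granted only the usual structural properties of such a calculus, which
follow by routine inductions (see, e.g., \cite{Hof97}):
\begin{enumerate}
\item[(S1)] The expressions in a derivable judgment are well-formed, and their free
variables are declared in its context. Equality of types is an equivalence relation.
\item[(S2)] Applying $\gamma:\Gamma\to\Delta$ to a judgment derivable in $\Gamma$
gives a judgment derivable in $\Delta$. If $\gamma,\gamma':\Gamma\to\Delta$ have
equal components and $e$ is a type or term in $\Gamma$, then
$\Delta\vdash e[\gamma]\equiv e[\gamma']$.
\end{enumerate}
For inductions on derivations, observe that a derivation in the context
$\Gamma,x:S$ contains a derivation of $\Gamma\vdash S\type$.

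\section{Categorical Preliminaries}\label{sec:preliminaries}

A \emph{system} $A$ over a poset $Q$ consists of sets $A(q)$ and, for $q\le r$,
transition functions $A(q\le r)$ with domain $A(q)$. It is an \emph{indexed set}
if these data form a functor $Q\to\Set$. An \emph{indexed element} of a system is
a family $(b_q)_{q\in Q}$ with $b_q\in A(q)$ and $A(q\le r)(b_q)=b_r$. The set of
indexed elements is $\Elem(A)$.

We put $\up q=\{r\mid r\ge q\}$ and denote restriction to $\up q$ by $|q$. The
\emph{orbit} of $b\in A(q)$ is the family $(A(q\le r)(b))_{r\ge q}$. If $A$ is an
indexed set over $\up q$, then taking orbits is a bijection $A(q)\to\Elem(A)$.

\section{Semantics}\label{sec:semantics}

Let $P$ be a poset of worlds. An \emph{environment} $\rho$ at $p\in P$ assigns to
each of finitely many variables $x$ a family $\rho(x)=(\rho(x)_q)_{q\ge p}$ of
arbitrary sets. Pairs $(p,\rho)$ are ordered by $(p,\rho)\le(q,\rho|q)$ for
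$p\le q$. Suppose we are given a family $(\sem{c}_p)_{p\in P}$ for each constant
$c$, and a system $\sem{a}$ over some set of such pairs for each type family $a$.
Let $\bullet$ denote the empty tuple.

\begin{definition}[Interpretation]\label{def:interpretation}
For an environment $\rho$ at $p$, we define by recursion on raw expressions a
system $\sem{S}\rho$ over $\up p$, a family $\sem{s}\rho$ over $\up p$, and an
environment $\sem{\gamma}\rho:x\mapsto\sem{x[\gamma]}\rho$ at $p$. Any undefined
operation, such as applying a function outside its domain, returns $\emptyset$.

In the clauses for a binder $x:S$ with body $T$ or $t$, put $A=\sem{S}\rho$. For
$b\in A(q)$, let $\rho_{q,b}$ be $\rho|q$ with $x$ sent to the orbit of $b$, and
put $B_{q,b}=\sem{T}\rho_{q,b}$.
\begin{itemize}
\item $\sem{a\,\gamma}\rho$ is the composite of $\sem{a}$ with
$q\mapsto(q,(\sem{\gamma}\rho)|q)$.
\item $\sem{1}\rho(q)=\{\bullet\}$. The set $\sem{\Id(s,s')}\rho(q)$ is
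$\{\bullet\}$ if $(\sem{s}\rho)_q=(\sem{s'}\rho)_q$, and empty otherwise. In both
cases the transitions fix $\bullet$.
\item $\sem{\Sigma_{x:S}T}\rho(q)=\{(b,d)\mid b\in A(q),\ d\in B_{q,b}(q)\}$. The
transition to $r$ sends $(b,d)$ to $(A(q\le r)(b),B_{q,b}(q\le r)(d))$.
\item $\sem{\Pi_{x:S}T}\rho(q)$ is the set of \emph{all} functions $F$ on
$\{(r,b)\mid r\ge q,\ b\in A(r)\}$ that satisfy $F(r,b)\in B_{r,b}(r)$ and are
natural:
\[B_{r,b}(r\le r')(F(r,b))=F(r',A(r\le r')(b)).\]
The transitions restrict the domain.
\item For terms,
\begin{align*}
(\sem{c}\rho)_q&=\sem{c}_q, &
(\sem{x}\rho)_q&=\rho(x)_q,\\
(\sem{*}\rho)_q&=\bullet, &
(\sem{\refl(s)}\rho)_q&=\bullet,\\
(\sem{\pair{s}{t}}\rho)_q&=((\sem{s}\rho)_q,(\sem{t}\rho)_q), &
(\sem{\pi_iu}\rho)_q&=\text{component $i$ of }(\sem{u}\rho)_q,\\
(\sem{\lambda_{x:S}t}\rho)_q&=\big((r,b)\mapsto(\sem{t}\rho_{r,b})_r\big), &
(\sem{f\,s}\rho)_q&=(\sem{f}\rho)_q\big(q,(\sem{s}\rho)_q\big),
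\end{align*}
where $(r,b)$ ranges over $r\ge q$ and $b\in A(r)$.
\end{itemize}
\end{definition}

An immediate induction shows that the interpretation is \emph{local}:
$\sem{e}\rho$ depends only on the values of $\rho$ at the free variables of $e$,
and $\sem{e}(\rho|q)=(\sem{e}\rho)|q$.

\begin{definition}[Models]\label{def:models}
An environment $\rho$ \emph{satisfies} $\Gamma$ if it is defined on exactly the
variables of $\Gamma$, and $\rho(x)\in\Elem(\sem{S}\rho)$ for all $x:S$ in
$\Gamma$. Let $\sem{\Gamma}$ be the poset of pairs $(p,\rho)$ where $\rho$ is an
environment at $p$ satisfying $\Gamma$. We identify $\sem{\cdot}$ with $P$. Put
\[\semc{\Gamma}{S}(p,\rho)=\sem{S}\rho(p),\qquad
  \semc{\Gamma}{s}_{(p,\rho)}=(\sem{s}\rho)_p,\]
where $\semc{\Gamma}{S}$ has the transitions of $\sem{S}\rho$. The given data form
a $\Sigma$-\emph{model} if $\sem{c}\in\Elem(\semc{\cdot}{S})$ for each $c:S$ in
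$\Sigma$, and $\sem{a}$ is an indexed set over $\sem{\Gamma_0}$ for each
$a:(\Gamma_0)$ in $\Sigma$.
\end{definition}

The condition on each symbol involves only the symbols declared before it. These
are the models and the interpretation of \cite[Sect.~5]{AR11}, with two changes of
notation. There, a point $(p,\rho)$ of $\sem{\Gamma}$ is recorded by $p$ and the
tuple of the $\rho(x)_p$, from which $\rho$ is recovered by taking orbits. And an
argument $(r,b)$ of a function is written $(r,(\emptyset,b))$.

\section{Substitution Lemma}\label{sec:substitution}

\begin{lemma}[Substitution]\label{lem:substitution}
If $\gamma$ lists the free variables of a raw type, term, or substitution $e$, then
$\sem{e[\gamma]}\rho=\sem{e}(\sem{\gamma}\rho)$.
\end{lemma}
\begin{proof}
We use induction on $e$. For a variable this is the definition of
$\sem{\gamma}\rho$, and for constructors without binders it follows at once from
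the induction hypothesis. For a binder $x:S$, choose $x$ not occurring in $\gamma$.
By induction, both sides use the same system $A$. By locality,
$\sem{\gamma,x/x}\rho_{q,b}=(\sem{\gamma}\rho)_{q,b}$. So by induction, both sides
also use the same interpretations of the body.
\end{proof}

\section{Soundness}\label{sec:soundness}

\begin{theorem}[Soundness]\label{thm:soundness}
In any model, let $\rho$ satisfy $\Gamma$.
\begin{enumerate}
\item If $\Gamma\vdash S\type$, then $\sem{S}\rho$ is an indexed set.
\item If $\Gamma\vdash s:S$, then $\sem{s}\rho\in\Elem(\sem{S}\rho)$.
\item If $\Gamma\vdash e\equiv e'$ for two types or two terms, then
$\sem{e}\rho=\sem{e'}\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on derivations, for all $\rho$ at once, and begin with two
observations. First, if a premise has the context $\Gamma,x:S$, then $A$ is an
indexed set by induction. Hence each $\rho_{q,b}$ satisfies $\Gamma,x:S$, so that
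the induction hypothesis applies to it, and
\begin{equation}\label{eq:restrict}
\rho_{q,b}|r=\rho_{r,b'}\quad\text{and}\quad B_{q,b}|r=B_{r,b'}
\qquad\text{for }b'=A(q\le r)(b).
\end{equation}
Second, if $\sem{s}\rho\in\Elem(A)$ and $b=(\sem{s}\rho)_q$, then the orbit of $b$
is $(\sem{s}\rho)|q$. So Lem.~\ref{lem:substitution} gives
\begin{equation}\label{eq:instance}
\sem{e}\rho_{q,b}=(\sem{e[x/s]}\rho)|q.
\end{equation}

\emph{Types.} If $\gamma:\Gamma_0\to\Gamma$, then $\sem{\gamma}\rho$ satisfies
$\Gamma_0$ by (2) and Lem.~\ref{lem:substitution}. So $\sem{a\,\gamma}\rho$ is a
composite of functors. The case $1$ is trivial. For $\Id$, two indexed elements
that agree at $q$ agree above $q$. For $\Sigma$, the transitions are well-typed and
functorial by \eqref{eq:restrict}. For $\Pi$, they are restrictions.

\emph{Terms.} Constants and variables are covered by Def.~\ref{def:models}, the
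cases $*$ and $\refl$ are trivial, and (conv) follows from (3). By
\eqref{eq:instance}, the indexed elements of $\sem{\Sigma_{x:S}T}\rho$ with first
component $\sem{s}\rho\in\Elem(A)$ are those whose second component lies in
$\Elem(\sem{T[s]}\rho)$. This proves the rules for pairs and projections. The
functions $(\sem{\lambda_{x:S}t}\rho)_q$ are natural by \eqref{eq:restrict} and
the induction hypothesis for $t$, and they are restrictions of one another. For
application, put $F=\sem{f}\rho$ and $b_q=(\sem{s}\rho)_q$. Then
$F_q(q,b_q)\in B_{q,b_q}(q)$, and
\[B_{q,b_q}(q\le r)(F_q(q,b_q))=F_q(r,b_r)=F_r(r,b_r).\]
By \eqref{eq:instance}, this says that $\sem{f\,s}\rho\in\Elem(\sem{T[s]}\rho)$.

\emph{Equalities.} The equivalence and congruence rules, including those for types,
hold because each clause of Def.~\ref{def:interpretation} uses only the
interpretations of the components, at $\rho$ or at the $\rho_{q,b}$. The rules for
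$\Id$, $1$, and pairs can be read off from the sets that interpret these types.
Rule ($\beta$) is \eqref{eq:instance}. For (ext), put $F=\sem{f}\rho$ and
$F'=\sem{f'}\rho$. The last premise, evaluated at $\rho_{r,b}$ with $y$ as the new
variable, gives $F_r(r,b)=F'_r(r,b)$. Since $F_r$ and $F'_r$ are restrictions of
$F_q$ and $F'_q$ for $q\le r$, we get $F_q=F'_q$.
\end{proof}

Thus $\semc{\Gamma}{S}$ is an indexed set over $\sem{\Gamma}$, $\semc{\Gamma}{s}$
is an indexed element of it, and equal expressions have equal interpretations.
Moreover, each $\gamma:\Gamma\to\Delta$ induces a monotone map
$\sem{\Delta}\to\sem{\Gamma}$, $(p,\rho)\mapsto(p,\sem{\gamma}\rho)$. By
Lem.~\ref{lem:substitution}, substitution is interpreted as composition with this
map. This is the coherence property of \cite{AR11}.

\section{Completeness}\label{sec:completeness}

Fix a signature $\Sigma$.

\begin{definition}[Worlds]
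Let $W$ be the set of well-formed contexts over $\Sigma$, with $\Delta\le\Theta$
iff the list $\Delta$ is a subsequence of the list $\Theta$. Given
$\Delta\vdash S\type$, an \emph{argument} for $S$ is a pair $(\Theta,u)$ with
$\Theta\ge\Delta$ and $\Theta\vdash u:S$.
\end{definition}

$W$ is a countable poset whose least element is the empty context. If
$\Delta\le\Theta$, then the identity is a substitution $\Delta\to\Theta$. So
judgments derivable in $\Delta$ remain derivable in $\Theta$, which we use without
comment. The following lemma is the heart of the proof.

\begin{lemma}[Definability]\label{lem:definability}
Assume $\Delta\vdash\Pi_{x:S}T\type$. Suppose that $\varphi$ assigns a term
$\Theta\vdash\varphi(\Theta,u):T[u]$ to each argument $(\Theta,u)$ for $S$, and that
\begin{equation}\label{eq:natural}
\Theta'\vdash\varphi(\Theta,u)\equiv\varphi(\Theta',u')
\qquad\text{whenever }\Theta\le\Theta'\text{ and }\Theta'\vdash u\equiv u'.
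\end{equation}
Then there is a term $\Delta\vdash f:\Pi_{x:S}T$ such that
$\Theta\vdash f\,u\equiv\varphi(\Theta,u)$ for all arguments $(\Theta,u)$.
\end{lemma}
\begin{proof}
For each variable $y$ not declared in $\Delta$, put $t_y=\varphi((\Delta,y:S),y)$.
Let $(\Theta,u)$ be an argument such that $y$ is not declared in $\Theta$. With $z$
fresh, the world
\[\Theta'=\Theta,\ y:S,\ z:\Id(y,u)\]
lies above both $\Theta$ and $\Delta,y:S$, and $\Theta'\vdash u\equiv y$. Using
\eqref{eq:natural} twice, we get
$\Theta'\vdash\varphi(\Theta,u)\equiv\varphi(\Theta',y)\equiv t_y$. Now apply the
substitution $\Theta'\to\Theta$ that fixes the variables of $\Theta$ and sends $y$
to $u$ and $z$ to $\refl(u)$. Neither $y$ nor $z$ is free in $\varphi(\Theta,u)$,
and $z$ is not free in $t_y$. Therefore
\begin{equation}\label{eq:generic}
\Theta\vdash\varphi(\Theta,u)\equiv t_y[y/u].
\end{equation}

Fix $x$ not declared in $\Delta$, and put $f=\lambda_{x:S}t_x$. Given any argument
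$(\Theta,u)$, choose $y\ne x$ not declared in $\Theta$. For the argument
$((\Delta,x:S),x)$, equation \eqref{eq:generic} reads
$\Delta,x:S\vdash t_x\equiv t_y[y/x]$. Substituting $u$ for $x$, and then using
\eqref{eq:generic} for $(\Theta,u)$, gives
\[\Theta\vdash f\,u\equiv t_x[x/u]\equiv t_y[y/u]\equiv\varphi(\Theta,u).\qedhere\]
\end{proof}

The semantics requires elements of $\Sigma$-types to be actual pairs and elements
of $\Pi$-types to be actual functions. So we represent each equivalence class of
terms by a set of the required form. Give rank $0$ to the types $a\,\gamma$, $1$,
and $\Id(s,s')$. Give $\Sigma_{x:S}T$ and $\Pi_{x:S}T$ the sum of the ranks of $S$
and $T$, plus one. The rank is invariant under substitution and equality of types.

\begin{definition}[Values]\label{def:values}
For $\Delta\vdash t:U$, the \emph{value} $v_\Delta^U(t)$ is defined by recursion on
the rank of $U$:
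\begin{align*}
v_\Delta^{a\,\gamma}(t)&=\{t'\mid\Delta\vdash t\equiv t'\},\\
v_\Delta^{1}(t)=v_\Delta^{\Id(s,s')}(t)&=\bullet,\\
v_\Delta^{\Sigma_{x:S}T}(t)&=\big(v_\Delta^S(\pi_1t),\ v_\Delta^{T[\pi_1t]}(\pi_2t)\big),\\
v_\Delta^{\Pi_{x:S}T}(t)&=\Big\{\Big(\big(\Theta,v_\Theta^S(u)\big),\
   v_\Theta^{T[u]}(t\,u)\Big)\ \Big|\ (\Theta,u)\text{ an argument for }S\Big\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:values}
Assume $\Delta\vdash U\equiv U'$, $\Delta\vdash t:U$, and $\Delta\vdash t':U'$. Then
\[v_\Delta^U(t)=v_\Delta^{U'}(t')\quad\text{iff}\quad\Delta\vdash t\equiv t'.\]
Moreover, values at $\Pi$-types are graphs of functions.
\end{lemma}
\begin{proof}
We use induction on the rank, for all worlds at once. The types $U$ and $U'$ have
the same outer constructor and equal components. For $a\,\gamma$, the values are
equivalence classes. For $1$ and $\Id$, both sides of the claim always hold.

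Let $U=\Sigma_{x:S}T$ and $U'=\Sigma_{x:S'}T'$. By induction, the first components
of the values agree iff $\pi_1t\equiv\pi_1t'$. In that case
$T[\pi_1t]\equiv T'[\pi_1t']$, so the second components agree iff
$\pi_2t\equiv\pi_2t'$. The two equations together are equivalent to $t\equiv t'$.

Let $U=\Pi_{x:S}T$ and $U'=\Pi_{x:S'}T'$. By induction,
$v_\Theta^S(u)=v_\Theta^S(u')$ implies $u\equiv u'$, and hence
$v_\Theta^{T[u]}(t\,u)=v_\Theta^{T[u']}(t\,u')$. So the value of $t$ is a function,
and likewise that of $t'$. The types $S$ and $S'$ have the same arguments, with the
same values by induction, so these functions have the same domain. By induction
again, they agree iff $\Theta\vdash t\,u\equiv t'\,u$ for all arguments
$(\Theta,u)$. This condition follows from $t\equiv t'$. It also implies
$t\equiv t'$, by (ext) and the argument $((\Delta,y:S),y)$.
\end{proof}

For $\Delta\vdash S\type$, we can therefore define an indexed set $D^S$ over
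$\up\Delta$ by
\[D^S(\Theta)=\{v_\Theta^S(t)\mid\Theta\vdash t:S\},\qquad
  D^S(\Theta\le\Theta'):v_\Theta^S(t)\mapsto v_{\Theta'}^S(t).\]
Equal types give equal indexed sets. For $\Delta\vdash t:S$, let
$\widehat t=(v_\Theta^S(t))_{\Theta\ge\Delta}$ be the orbit of the value of $t$.
The type $S$ will always be clear from the context. By Lem.~\ref{lem:values},
\begin{equation}\label{eq:bijection}
t\mapsto\widehat t\ \text{ is a bijection from }\
\{t\mid\Delta\vdash t:S\}/{\equiv}\ \text{ to }\ \Elem(D^S).
\end{equation}
For $\gamma:\Gamma\to\Delta$, let $\widehat\gamma$ be the environment at $\Delta$
that sends each $x:S$ in $\Gamma$ to $\widehat{x[\gamma]}$, formed at the type
$S[\gamma]$.

We will build the model one symbol at a time, always over the same poset $W$.

\begin{definition}[Canonical Models]
Let $\Sigma'$ be an initial segment of $\Sigma$. A $\Sigma'$-model over $W$ is
\emph{canonical} if $\sem{c}=\widehat c$ for all $c:S$ in $\Sigma'$, and
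$\sem{a\,\id}\widehat\gamma=D^{a\,\gamma}$ for all $a:(\Gamma_0)$ in $\Sigma'$ and
all $\gamma:\Gamma_0\to\Delta$ over $\Sigma$. Here $\id$ is the identity
substitution of $\Gamma_0$.
\end{definition}

\begin{lemma}[Truth Lemma]\label{lem:truth}
In a canonical $\Sigma'$-model, the following hold for all judgments over $\Sigma'$,
where $\gamma:\Gamma\to\Delta$ ranges over substitutions over $\Sigma$.
\begin{enumerate}
\item If $\Gamma$ is a context, the points of $\sem{\Gamma}$ are exactly the pairs
$(\Delta,\widehat\gamma)$.
\item If $\Gamma\vdash S\type$, then $\sem{S}\widehat\gamma=D^{S[\gamma]}$.
\item If $\Gamma\vdash s:S$, then $\sem{s}\widehat\gamma=\widehat{s[\gamma]}$,
formed at the type $S[\gamma]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on derivations, for all $\gamma$ at once. For $\Theta\ge\Delta$,
we can regard $\gamma$ as a substitution into $\Theta$, and its environment is then
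$\widehat\gamma|\Theta$. So in (2) and (3), it suffices to compare the two sides at
$\Delta$, together with the transitions out of $\Delta$.

\emph{Contexts.} The empty context is trivial. By induction, an environment at
$\Delta$ satisfies $\Gamma,x:S$ iff it extends some $\widehat\gamma$ by an indexed
element of $\sem{S}\widehat\gamma=D^{S[\gamma]}$. By \eqref{eq:bijection}, this
means that it is the environment of some substitution $\gamma,x/u$.

\emph{Types of rank $0$.} For $a\,\delta$, the induction hypothesis for the terms
in $\delta$ gives $\sem{\delta}\widehat\gamma=\widehat{\delta[\gamma]}$. So
$\sem{a\,\delta}\widehat\gamma=\sem{a\,\id}\widehat{\delta[\gamma]}
=D^{(a\,\delta)[\gamma]}$. The case $1$ is trivial. For $\Id(s,s')$, both sides are
subsets of $\{\bullet\}$. By induction and Lem.~\ref{lem:values}, the left one is
inhabited iff $\Delta\vdash s[\gamma]\equiv s'[\gamma]$, and so is the right one.

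\emph{Binders.} Let $\bar S$ and $\bar T$ be the components of
$(\Pi_{x:S}T)[\gamma]$, so that $\bar S=S[\gamma]$ and $\bar T[u]=T[\gamma,x/u]$.
Suppose that a premise has the context $\Gamma,x:S$, and use the notation of
Def.~\ref{def:interpretation} with $\rho=\widehat\gamma$. By induction,
$A=D^{\bar S}$. So the elements of $A(\Theta)$ are the values
$b=v_\Theta^{\bar S}(u)$ of arguments $(\Theta,u)$, and
\begin{equation}\label{eq:binder}
\rho_{\Theta,b}\ \text{ is the environment of the substitution }\
\gamma,x/u\ \text{ into }\Theta.
\end{equation}
For the formation rules of $\Sigma$ and $\Pi$, induction then gives
$B_{\Theta,b}=D^{\bar T[u]}$.

\emph{$\Sigma$-types.} For $\Delta\vdash u:\bar S$ and $\Delta\vdash t:\bar T[u]$,
Lem.~\ref{lem:values} and the projection equations show that
\begin{equation}\label{eq:pair}
\text{the value of }\pair{u}{t}\text{ at }\Delta\text{ is }
\big(v_\Delta^{\bar S}(u),\,v_\Delta^{\bar T[u]}(t)\big).
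\end{equation}
Every value at the $\Sigma$-type has this form, by Def.~\ref{def:values}. So both
sides consist of exactly these pairs, and on both sides the transition to $\Theta$
replaces $v_\Delta$ by $v_\Theta$.

\emph{$\Pi$-types.} The value of a term $f$ is the function
$(\Theta,v_\Theta^{\bar S}(u))\mapsto v_\Theta^{\bar T[u]}(f\,u)$. It is natural by
the definition of the transitions of $D$, so it belongs to
$\sem{\Pi_{x:S}T}\widehat\gamma(\Delta)$. Conversely, let $F$ be any element of that
set. For each argument $(\Theta,u)$, pick a term $\varphi(\Theta,u)$ with
\[v_\Theta^{\bar T[u]}(\varphi(\Theta,u))=F(\Theta,v_\Theta^{\bar S}(u)).\]
If $\Theta\le\Theta'$ and $\Theta'\vdash u\equiv u'$, then the naturality of $F$ gives
\[v_{\Theta'}^{\bar T[u]}(\varphi(\Theta,u))
 =F(\Theta',v_{\Theta'}^{\bar S}(u))
 =F(\Theta',v_{\Theta'}^{\bar S}(u'))
 =v_{\Theta'}^{\bar T[u']}(\varphi(\Theta',u')).\]
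By Lem.~\ref{lem:values}, $\varphi$ satisfies \eqref{eq:natural}. So
Lem.~\ref{lem:definability} provides a term $f$ whose value is $F$. On both sides,
the transitions are restrictions.

\emph{Terms.} For constants, variables, $*$, and $\refl$, the claim holds by
definition. For projections and applications, it follows from the induction
hypothesis and Def.~\ref{def:values}. For pairs, use \eqref{eq:pair}. For
$\lambda_{x:S}t$, both sides are functions on the pairs
$(\Theta,v_\Theta^{\bar S}(u))$. The left one returns the value of $t[\gamma,x/u]$,
by \eqref{eq:binder} and induction. The right one returns the value of
$(\lambda_{x:S}t)[\gamma]\;u$. These agree by ($\beta$) and Lem.~\ref{lem:values}.
Finally, consider (conv). By (1), $\widehat\gamma$ satisfies $\Gamma$. So
Thm.~\ref{thm:soundness} for $\Sigma'$, induction, and Lem.~\ref{lem:values} give
$\sem{s'}\widehat\gamma=\sem{s}\widehat\gamma=\widehat{s[\gamma]}
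=\widehat{s'[\gamma]}$.
\end{proof}

\begin{theorem}[Model Existence]\label{thm:existence}
Every signature $\Sigma$ has a model over the countable poset $W$ such that, for all
$\Gamma\vdash S\type$, the map $s\mapsto\semc{\Gamma}{s}$ is a bijection
\[\{s\mid\Gamma\vdash s:S\}/{\equiv}\ \longrightarrow\ \Elem(\semc{\Gamma}{S}).\]
\end{theorem}
\begin{proof}
We construct a canonical model for each initial segment of $\Sigma$ in turn. For the
empty segment, take $W$. Given a canonical $\Sigma'$-model, we may use
Lem.~\ref{lem:truth} for $\Sigma'$.

If the next declaration is $c:S$, put $\sem{c}=\widehat c$. This is an indexed
element of $D^S=\semc{\cdot}{S}$.

If it is $a:(\Gamma_0)$, then the points of $\sem{\Gamma_0}$ are the pairs
$(\Delta,\widehat\gamma)$. Put $\sem{a}(\Delta,\widehat\gamma)=D^{a\,\gamma}(\Delta)$,
with the transitions of $D^{a\,\gamma}$. To see that this is well-defined, suppose
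that $\gamma$ and $\gamma'$ have the same environment. Applying
Lem.~\ref{lem:values} to their components from left to right shows that these
components are equal. So $a\,\gamma\equiv a\,\gamma'$ and
$D^{a\,\gamma}=D^{a\,\gamma'}$. The points above $(\Delta,\widehat\gamma)$ are the
pairs $(\Theta,\widehat\gamma|\Theta)$, and on them $\sem{a}$ is $D^{a\,\gamma}$.
Hence $\sem{a}$ is an indexed set, and the extended model is canonical.

In the resulting $\Sigma$-model, the map in the statement is well-defined by
Thm.~\ref{thm:soundness}. By Lem.~\ref{lem:truth}, the component of
$\semc{\Gamma}{s}$ at the point $(\Gamma,\widehat{\id})$ is $v_\Gamma^S(s)$. So the
map is injective by Lem.~\ref{lem:values}.

We prove surjectivity by induction on the length of the context. For the empty
context, it is \eqref{eq:bijection}, because $\up{\cdot}=W$. Given
$g\in\Elem(\semc{\Gamma,x:S}{T})$, put
\[g'_{(p,\rho)}(q,b)=g_{(q,\rho_{q,b})}\qquad\text{for }(p,\rho)\in\sem{\Gamma},\
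  q\ge p,\ b\in\sem{S}\rho(q).\]
These functions are natural by \eqref{eq:restrict} and are compatible with
restriction, so $g'\in\Elem(\semc{\Gamma}{\Pi_{x:S}T})$. By induction,
$g'=\semc{\Gamma}{f}$ for some $f$. Every point of $\sem{\Gamma,x:S}$ has the form
$(p,\rho_{p,b})$, and there $f\,x$ is interpreted as $g'_{(p,\rho)}(p,b)$. Hence
$g=\semc{\Gamma,x:S}{f\,x}$.
\end{proof}

This contains the model existence theorem of \cite{AR11}. Surjectivity for the empty
context says that the model is term-generated. Surjectivity in general shows that it
reflects inhabitation, and injectivity shows that it reflects equality.

\begin{theorem}[Completeness]\label{thm:completeness}
Assume $\Gamma\vdash S\type$ over a signature $\Sigma$.
\begin{enumerate}
\item There is a term $\Gamma\vdash s:S$ iff $\semc{\Gamma}{S}$ has an indexed
element in every $\Sigma$-model.
\item For terms $s,s'$ of type $S$ in $\Gamma$, we have $\Gamma\vdash s\equiv s'$ iff
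$\semc{\Gamma}{s}=\semc{\Gamma}{s'}$ in every $\Sigma$-model.
\end{enumerate}
\end{theorem}
\begin{proof}
From left to right, use Thm.~\ref{thm:soundness}. From right to left, use the model
of Thm.~\ref{thm:existence}.
\end{proof}

\section{The Embedding Theorem}\label{sec:embedding}

The proof is now complete. We add that the argument of Lem.~\ref{lem:definability}
also proves the categorical statement that \cite{AR11} derives from the covering
theorem. Subobjects take the place of equations in contexts.

\begin{theorem}\label{thm:embedding}
For every small LCC category $\C$, there are a poset $P$ and a functor
$E:\C\to\Set^P$ that is full, faithful, and injective on objects, and that preserves
finite limits and the exponentials of all slices.
\end{theorem}
\begin{proof}
A \emph{variable} of sort $A\in\C$ is a pair $(A,n)$ with $n\in\mathbb N$. A world
$w=(X,R)$ consists of a finite set $X$ of variables and a subobject $R$ of the product
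of their sorts. Put $(X,R)\le(X',R')$ if $X\subseteq X'$ and the product projection
restricts to a map $r:R'\to R$. This defines a poset $P$ with least element
$(\emptyset,1)$. Put $E(A)(X,R)=\C(R,A)$, with transitions given by composition with
$r$. Then $E$ preserves finite limits. It is injective on objects because
$\id_A$ occurs in $E(A)$.

Let $A$ and $B$ be objects over $Z$, and fix $w=(X,R)$ and a map $R\to Z$. An element
of the exponential of $EB$ by $EA$ over this point of $EZ$ is a natural family
$\varphi$ which sends each $w'=(X',R')\ge w$ and each $u:R'\to A$ over $Z$ to a map
$\varphi(w',u):R'\to B$ over $Z$. The canonical comparison is bijective iff each such
family has the form $\varphi(w',u)=t\circ\pair{r}{u}$ for a unique
$t:R\times_ZA\to B$ over $Z$.

For $x\notin X$ of sort $A$, put $w_x=(X\cup\{x\},R\times_ZA)$ and
$t_x=\varphi(w_x,\pi_2)$. If $x\notin X'$, then the world
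$(X'\cup\{x\},\text{graph of }u)$ lies above both $w'$ and $w_x$. Identifying the
graph with $R'$, the two maps are $\id_{R'}$ and $\pair{r}{u}$. Both $u$ and $\pi_2$
restrict to $u$ there, so naturality gives $\varphi(w',u)=t_x\circ\pair{r}{u}$. Taking
$(w',u)=(w_y,\pi_2)$ with $y\ne x$ shows that $t_y=t_x$. This common map is the
required $t$, and it is unique because it can be recovered as $\varphi(w_x,\pi_2)$.

Finally, since $P$ has the least element $(\emptyset,1)$, we have bijections
\[\C(A,B)\cong\C(1,B^A)\cong\Elem(E(B^A))\cong\Elem(EB^{EA})\cong\Set^P(EA,EB),\]
whose composite is the action of $E$.
\end{proof}

This also covers simple type theory. The Yoneda embedding of a small cartesian closed
category preserves its structure and factors through a small full LCC subcategory of
presheaves, obtained by closing the representables under finite limits and slice
exponentials. Composing with $E$ gives a full and faithful cartesian closed functor
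into some $\Set^P$. For the classifying category of a simply-typed theory
(\cite{LS86}), this is completeness for standard Kripke models.

\section{Conclusion and Future Work}

The soundness, model existence, and completeness theorems of Awodey and Rabe have
elementary proofs, which answers their question. The poset of contexts already
supports a standard model, because extensional identity types let a later world
identify a fresh variable with any term.

Completeness does not extend literally to equality of types: $1$ and $\Id(*,*)$ have
the same interpretation in every model, but are not equal in the calculus. It would be
interesting to adapt the construction to disjoint sums and inductive types. A variable
of such a type is not in general equal to a constructor term, so Def.~\ref{def:values}
has no evident clause for it, and we expect that some notion of covering of worlds is
needed.

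\end{document}
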